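\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ch}{\hat{\mathbb C}}

\begin{document}
\title[Rogers-Ramanujan Continued Fractions on the Unit Circle]
{On the Convergence in Measure and in Distribution of Rogers-Ramanujan
Continued Fractions on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(z,q)$ be the continued fraction with partial numerators $zq^n$ and
partial denominators $1$. Let $z=\zeta q^s$, where $\zeta$ is a root of unity
and $s$ is rational. It is shown that $K(z,q)$ converges in measure on the
whole unit circle $|q|=1$, unless $z$ is an integral power of $q$. The limit is
also the radial limit in measure of the values inside the circle. Convergence
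in measure holds on the torus $|z|=|q|=1$ as well.

The exceptional case is that of the Rogers-Ramanujan continued fraction itself.
It is shown that its convergents have a limit distribution, the same on every
set of positive measure, which has no atoms and is invariant under the
icosahedral group.
\end{abstract}
\maketitle

\section{Introduction}

The generalized Rogers-Ramanujan continued fraction is
\[
K(z,q):=1+\cfrac{zq}{1+\cfrac{zq^2}{1+\cfrac{zq^3}{1+\ddots}}}.
\]
Let $K_n(z,q)$ be the convergent which ends with $zq^n/1$. For $|q|<1$ the
convergents tend to $G(z)/G(zq)$, where $G(z)=\sum q^{j^2}z^j/(q;q)_j$. Write
$e(x)=\exp(2\pi ix)$, $q=e(\tau)$ and $\phi=(1+\sqrt5)/2$. The Rogers-Ramanujan
continued fraction and its convergents are
\[
R(\tau)=e(\tau/5)/K(1,q),\qquad R_n(\tau)=e(\tau/5)/K_n(1,q).
\]
The function $R$ is modular for $\Gamma(5)$, and
\begin{equation}\label{E:mod}
R(\tau+1)=e(1/5)R(\tau),\qquad
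R(-1/\tau)=\frac{1-\phi R(\tau)}{\phi+R(\tau)}.
\end{equation}
These two substitutions generate the icosahedral group $\mathcal I$ of
rotations of the sphere $\Ch$ (see \cite{D05}).

On the circle $|q|=1$, Schur \cite{S17} settled the behaviour of $K(1,q)$ at
roots of unity. Bowman and Mc Laughlin \cite{BM04} proved divergence on an
uncountable set of measure zero and asked what happens at the remaining points.
Ciolan and Neiss \cite{CN15} enlarged this null set and studied $K(z,q)$ when
$z$ and $q$ are roots of unity. Lubinsky \cite{L03} described the convergents
for $|z|<1$. He showed that, for almost every $q$ on the circle, $K(z,q)$
defines a meromorphic function of $z$ with natural boundary $|z|=1$.

This paper deals with sets of positive measure when $|z|=|q|=1$. It turns out
that the divergence of $K(1,q)$ is exceptional. Convergence in measure is
understood with respect to the chordal metric $\chi$ on $\Ch$.

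\begin{theorem}\label{T:1}
Let $r$ and $s$ be rational numbers, not both integers. There is a measurable
function $K_{r,s}:\mathbb R\to\mathbb C$ with the following properties.
\begin{enumerate}
\item[(i)] $K_n(e(r+s\tau),e(\tau))\to K_{r,s}(\tau)$ in measure on every
bounded real interval, as $n\to\infty$.
\item[(ii)] The value of $K(e(r+s\tau),e(\tau))$ at $\tau=x+iy$ tends to
$K_{r,s}(x)$ in the same sense, as $y\to0^+$.
\item[(iii)] $K_{r,s}(\tau)K_{r,-s}(-\tau)=-e(r+s\tau)$ almost everywhere.
\item[(iv)] No function analytic on an interval agrees with $K_{r,s}$ on a set
of positive measure.
\end{enumerate}
\end{theorem}

The choices $(r,s)=(1/2,0)$ and $(0,-1/2)$ give explicit examples.

\begin{corollary}\label{C:1}
The continued fractions
\[
1-\cfrac{q}{1-\cfrac{q^2}{1-\cfrac{q^3}{1-\ddots}}}
\qquad\text{and}\qquad
1+\cfrac{q}{1+\cfrac{q^3}{1+\cfrac{q^5}{1+\ddots}}}
\]
converge in measure on $|q|=1$. Almost everywhere, the limit of the first has
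modulus $1$ and the limit of the second has real part $1/2$.
\end{corollary}

Convergence persists when $z$ varies over the natural boundary.

\begin{theorem}\label{T:2}
The sequence $K_n(z,q)$ converges in measure on the torus $|z|=|q|=1$.
\end{theorem}

For $z=1$ the next theorem describes the form that divergence takes.

\begin{theorem}\label{T:3}
There is a probability measure $\Lambda$ on $\Ch$, without atoms and invariant
under $\mathcal I$, such that
\[
\lim_{n\to\infty}\int_E f(R_n(\tau))\,d\tau=|E|\int f\,d\Lambda
\]
for every measurable $E\subset(0,1)$ and every continuous $f$ on $\Ch$.
\end{theorem}

Theorems \ref{T:1} and \ref{T:3} together give a complete classification.

\begin{corollary}\label{C:2}
Let $\zeta$ be a root of unity and let $a\ge1$ and $b$ be integers. The
continued fraction $1+\mathrm K_{n=1}^\infty(\zeta q^{an+b}/1)$ converges in
measure on $|q|=1$, unless $\zeta=1$ and $a\mid b$. In that case every
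subsequence of its convergents diverges almost everywhere.
\end{corollary}

The proofs rest on an exact formula which relates the convergents at $\tau$ to
those at $-1/\tau$. Iterating it along the regular continued fraction of $\tau$
produces a product of matrices. For $z=1$ the product is essentially an element
of $\mathcal I$. In the other cases it contracts most of the sphere towards one
point, and that point is the limit.

Several of the tools are borrowed. The formula is an instance of the
monodromization of Buslaev and Fedotov \cite{BF}; exact formulas of this type
for other equations appear in \cite{FK,FS}. The matrix in it is a state
integral, of the kind used to construct quantum modular cocycles in
\cite{GW,GRW}. We derive the properties of it that we need. The use of atoms of
maximal mass in Section \ref{S:conv} follows Furstenberg \cite{F63}, the lower
bound from Jensen's inequality in Lemma \ref{L:nc} is Herman's device
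\cite{H83}, and horocycles enter as they do for theta sums \cite{M99}.

\section{A Transformation Formula for the Convergents}

Matrices act on $\Ch$, and on measures on $\Ch$, as M\"obius transformations. A
nonzero column $(x_1,x_2)^T$ represents the point $x_1/x_2$, called its
direction. Norms of vectors and matrices are Euclidean, and $c$, $C$ denote
positive constants. Put
\[
A(u)=\begin{pmatrix}1&e(u)\\1&0\end{pmatrix},\qquad
A_n(u,\tau)=A(u+\tau)A(u+2\tau)\cdots A(u+n\tau),
\]
so that $K_n(e(u),e(\tau))=A_n(u,\tau)(1)$. For negative indices put
$A_{-n}(u,\tau)=A_n(u-n\tau,\tau)^{-1}$. By induction on $n\ge1$,
\begin{equation}\label{E:neg}
A_{-n}(u,\tau)(t)=-e(u)/A_{n-1}(u,-\tau)(1-t).
\end{equation}
Let $\Sigma=\{\tau\neq0:|\arg\tau|<\pi/16\}$. For $\tau\in\Sigma\cup-\Sigma$
put
\[
\sigma=\operatorname{sgn}\Re\tau,\qquad u^*=\sigma u/\tau,\qquad
\tau^*=-1/\tau .
\]

\begin{proposition}\label{P:1}
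There is a holomorphic map
$\Phi:\mathbb C\times(\Sigma\cup-\Sigma)\to GL_2(\mathbb C)$ such that, for all
integers $n$ and $m$,
\begin{equation}\label{E:rec}
A_n(u,\tau)\,\Phi(u+n\tau-\sigma m,\tau)=\Phi(u,\tau)\,A_m(u^*,\tau^*).
\end{equation}
For bounded $u$ and $\tau$,
\begin{equation}\label{E:crude}
\log\|\Phi(u,\tau)^{\pm1}\|\le C/|\tau|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\in\Sigma$ and write $\eta=\xi+(1+\tau)/2$. Faddeev's quantum
dilogarithm \cite{F95} is given, for $|\Re\eta|<\Re(1+\tau)/2$, by
\begin{equation}\label{E:S}
\log S(\xi)=\int_{\mathbb R+i0}
\frac{e^{\eta w}\,dw}{4w\sinh(w/2)\sinh(\tau w/2)}.
\end{equation}
Residue calculations give the standard relations
\begin{gather}
S(\xi-\tau)=(1-e(\xi))S(\xi),\qquad S(\xi-1)=(1-e(\xi/\tau))S(\xi),
\label{E:Sfe}\\
S(\xi)S(-1-\tau-\xi)=e\Big(-\frac{\eta^2}{2\tau}+\frac{1+\tau^2}{24\tau}\Big).
\label{E:Sinv}
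\end{gather}
The function $S$ is meromorphic, with poles only at $j\tau+l$ for integers
$j,l\ge0$. Bend the path in \eqref{E:S} into two rays which leave a point
$i\epsilon$ in the directions $3\pi/8$ and $5\pi/8$. For bounded $\tau$ and
small $\epsilon$ we have $|\sinh(\tau w/2)|\ge c|\tau|$ on this path. Hence
\begin{equation}\label{E:Sbd}
|\log S(\xi)|\le Ce^{-\epsilon\Im\eta}/|\tau|
\qquad(\pi/8\le\arg\eta\le7\pi/8).
\end{equation}
Formula \eqref{E:Sinv} then controls $S$ in the opposite sector. Define
\[
\psi(u)=\int_{\eta\in e^{i\pi/4}\mathbb R}
e\Big(\frac{\xi^2+u\xi}{\tau}\Big)S(\xi)\,d\xi .
\]
For bounded $u$ and $\tau$ the integrand is at most
$\exp((C-c|\eta|^2)/|\tau|)$ in modulus. So $\psi$ is holomorphic in
$(u,\tau)$, and $|\psi|\le e^{C/|\tau|}$. Using \eqref{E:Sfe} and translating
the path, we find
\begin{equation}\label{E:psi}
\begin{split}
\psi(u-\tau)&=\psi(u)+e(u)\psi(u+\tau),\\
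\psi(u-1)&=\psi(u)+e(u/\tau)\psi(u+1).
\end{split}
\end{equation}
Let $Y(u)=(\psi(u),\psi(u+\tau))^T$, and let $\Phi(u,\tau)$ have the columns
$Y(u)$ and $e(u/\tau)Y(u+1)$. Then \eqref{E:psi} gives
\begin{equation}\label{E:two}
\Phi(u,\tau)=A(u+\tau)\Phi(u+\tau,\tau),\quad
\Phi(u-\sigma,\tau)=\Phi(u,\tau)A(u^*+\tau^*).
\end{equation}
For $\tau\in-\Sigma$ put $\Phi(u,\tau)=\overline{\Phi(-\bar u,-\bar\tau)}$.
Then \eqref{E:two} holds in both sectors, and iteration gives \eqref{E:rec}.

Invertibility and \eqref{E:crude} will follow from the formula
\begin{equation}\label{E:det}
\det\Phi(u,\tau)=-i\tau\,
e\Big(-\frac{u^2+u\tau-u}{2\tau}-\frac{1+\tau^2}{4\tau}\Big)
\qquad(\tau\in\Sigma).
\end{equation}
It suffices to prove this for irrational $\tau>0$. By \eqref{E:two} the quotient
of the two sides has periods $1$ and $\tau$, so it is constant. Fix $\Re u\le0$
and let $\Im u\to-\infty$. In the integral for $\psi$, replace the upper half of
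the path by a segment leaving $\eta=0$ in the direction $3\pi/4$, followed by
the ray of direction $\pi/4$ through $\xi=-u/2$. The integral of
$e((\xi+u/2)^2/\tau)S(\xi)$ over the lower half and the segment is
$O(e^{-c|\Im u|})$. On the ray, $S\to1$ by \eqref{E:Sbd}. Thus
$\psi(u)\sim\sqrt{i\tau/2}\;e(-u^2/4\tau)$, and substitution shows that the
constant is $1$.
\end{proof}

For real $u$ let $t(u)$ be the root of $t^2-t-e(u)=0$ which is continuous in $u$
and has $t(0)=-1/\phi$. The other root is $1-t(u)\ne t(u)$. We have
$|t|<1<|1-t|$ on $(-\frac12,\frac12)$, and the opposite inequalities on
$(\frac12,\frac32)$.

\begin{lemma}\label{L:cusp}
Let $\tau\to0$ through real values.
\begin{enumerate}
\item[(i)] If $\sigma u$ lies in a compact subset of $(0,1)$, the first column
of $\Phi(u,\tau)$ has norm at most $e^{-c/|\tau|}$, and the second has norm at
least $e^{c/|\tau|}$.
\item[(ii)] Let $0<r<1$ and $s\in\mathbb R$. The direction of the second column
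of $\Phi(r+s\tau,\tau)$ tends to $t(r)$ as $\tau\to0^+$. That of
$\Phi(r-1+s\tau,\tau)$ tends to $1-t(r)$ as $\tau\to0^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\overline{t(1-r)}=1-t(r)$, we may assume $\tau>0$.

(i) Take the path $\mathbb R+i$ in \eqref{E:S}. By dominated convergence
$\tau\log S(\xi)\to\operatorname{Li}_2(e(\xi))/2\pi i$, uniformly for
$\Im\xi\ge0$ and $\Re\xi$ in a compact subset of $(-1,0)$. The real part of this
limit is negative for $-\frac12<\Re\xi<0$ and positive for
$-1<\Re\xi<-\frac12$. Choose $x$ with $-u/2<x<\min(0,\frac12-u)$, and move the
path for $\psi$ to the vertical line $\xi=x+iy$. By \eqref{E:Sinv}, $\tau$ times
the logarithm of the modulus of the integrand is
\begin{align*}
-2\pi y(2x+u)+\tau\log|S(\xi)|&\qquad(y\ge0),\\
2\pi|y|\big(x+u-\tfrac{1+\tau}2\big)-\tau\log|S(-1-\tau-\xi)|&\qquad(y\le0).
\end{align*}
Both are at most $-c(1+|y|)$ for small $\tau$. This proves the first bound, and
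the second follows from $|\det\Phi|=\tau$.

(ii) Suppose $r\le\frac12$. Write $Y(u+1)=x_1(t,1)^T+x_2(1-t,1)^T$ with
$t=t(u)$, and let $u$ move in steps of $\tau$ from near $-\frac14$ to $r+s\tau$.
By \eqref{E:two}, each step multiplies $(x_1,x_2)^T$ by
$\operatorname{diag}(1/t,1/(1-t))+O(\tau)$. By (i) the vector is small at the
start and large near $r/2$. Between these points $|x_2|$ cannot increase while
$|x_2|\ge|x_1|$. So $\varrho=|x_2/x_1|$ falls below $1$ somewhere between them.

While $\varrho\le1$, a step replaces it by at most
$|t/(1-t)|\varrho+O(\tau)$. Hence $\varrho=O(\tau)$ near any fixed
$r'\in(r/2,r)$, and $\varrho=O(r-r'+\tau)$ at the end. Now let $r'\to r$.

If $r>\frac12$, apply the same argument to $Y(u-1)$, moving to the left from
near $\frac54$. This vector is the sum of the two columns of $\Phi$, and the
first column is negligible.
\end{proof}

For $\Im\tau>0$ put $F(u,\tau)=K(e(u),e(\tau))$. Let $E_\tau(t)=e(\tau/5)/t$ and
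$\Pi_0(t)=(1-\phi t)/(\phi+t)$. Both maps are involutions.

\begin{lemma}\label{L:ico}
Let $\tau\in\Sigma\cup-\Sigma$. If $\Im\tau>0$, then
$F(u,\tau)=\Phi(u,\tau)F(u^*,\tau^*)$. For all such $\tau$, real or not,
$\Phi(0,\tau)$ acts as $E_\tau\Pi_0E_{\tau^*}$.
\end{lemma}

\begin{proof}
If $|e(u)|<1/8$ and $\Im\tau\ge0$, each factor of $A_n(u,\tau)$ maps the disc
$|t-1|\le\frac12$ into itself with derivative at most $\frac12$. So $F$ extends
continuously to real $\tau$, and every limit point of $A_n/\|A_n\|$ has rank one
and image $F$. Let $\tau$ be real and $\Im u$ large. Take
$m=\lfloor n|\tau|\rfloor$ in \eqref{E:rec} and let $n\to\infty$. The factor
$\Phi$ on the left stays in a compact subset of $GL_2(\mathbb C)$, so comparison
of images gives the first identity. It extends to $\Im\tau>0$ by uniqueness of
boundary values, and then to all $u$.

By this identity and \eqref{E:mod}, the map
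$\Pi_0E_\tau\Phi(0,\tau)E_{\tau^*}$ fixes $R(\tau^*)$. If it were not the
identity, $R$ would satisfy a nontrivial equation of degree at most two with
coefficients holomorphic near a real point. This is impossible, because $R$
takes each of its values in every neighbourhood of every real point.
\end{proof}

\section{Iterating the Transformation Formula}\label{S:iter}

Let $\alpha=[0,a_1,a_2,\dots]\in(0,1)$ be irrational, with convergents
$c_i/d_i$. Put $\alpha_i=[0,a_{i+1},a_{i+2},\dots]$, $\sigma_i=(-1)^i$,
$\tau_i=\sigma_i\alpha_i$ and
\[
\beta_i=\alpha_0\cdots\alpha_{i-1}=\frac1{d_i+d_{i-1}\alpha_i}
=|d_{i-1}\alpha-c_{i-1}|.
\]
A \emph{cylinder} of order $k$ is an interval on which $a_1,\dots,a_k$ are
prescribed. On it $\tau_k$ is a M\"obius function of $\alpha$ with derivative
$\beta_k^{-2}$. Conditionally on the cylinder, $\alpha_k$ has density between
$\frac12$ and $2$.

Let $k(D)$ be the least $k\ge0$ with $d_k\ge D$. For $D>1$,
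\begin{equation}\label{E:over}
|\{\alpha:d_{k(D)}>HD\}|\le 2/H,
\end{equation}
since such an $\alpha$ is within $1/(dHD)$ of a fraction with denominator $d<D$.

Fix $p=(r,s)$ with $0\le r<1$ and $|s|<1$, and an integer $n$. Define
$(r_0,s_0)=p$ and
\begin{gather*}
(r_{i+1},s_{i+1})=(\{a_{i+1}r_i+s_i\},r_i),\qquad
p_i=(r_i,\sigma_is_i),\qquad u_i=r_i+\sigma_is_i\tau_i,\\
n_i=\lfloor n\beta_i\rfloor,\qquad w_i=u_i+n_i\tau_i-\sigma_in_{i+1}.
\end{gather*}
Then $|w_i|\le3$, and $(u_{i+1},w_{i+1},\tau_{i+1})$ is congruent to
$(u_i^*,w_i^*,\tau_i^*)$ modulo $1$. Repeated use of \eqref{E:rec} gives
\begin{equation}\label{E:iter}
A_n(r+s\alpha,\alpha)=B_k\,A_{n_k}(u_k,\tau_k)\,C_k^{-1},
\end{equation}
where
\[
B_k=\Phi(u_0,\tau_0)\cdots\Phi(u_{k-1},\tau_{k-1}),\qquad
C_k=\Phi(w_0,\tau_0)\cdots\Phi(w_{k-1},\tau_{k-1}).
\]
Put $V_k=C_k^{-1}(1,1)^T$. Holding the $a_i$, $r_i$, $s_i$ and $n_i$ fixed, we
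continue $B_k$, $C_k$ and $V_k$ holomorphically to complex points near $\alpha$.
The function $B_k$ depends only on the cylinder. By \eqref{E:iter}, $C_k$ and
$V_k$ depend only on the cylinder and on $n_k$.

Call a holomorphic vector or matrix $f$ on a disc \emph{tame} if
$\|gf-f_0\|\le\frac12$ there, for some zero-free holomorphic scalar $g$ and some
constant $f_0$ of norm one.

\begin{lemma}\label{L:tame}
For each $\eta>0$ there is $\delta>0$ with the following property. Let
$1<D\le|n|$ and $k=k(D)$. For $\alpha$ outside a set of measure $\eta$, we have
$d_k\le D/\delta$, the matrix $B_k$ is tame on the disc of radius $\delta/D^2$
about $\alpha$, and $C_k$ and $V_k$ are tame on the disc of radius
$\delta/(D|n|)$.
\end{lemma}

\begin{proof}
The \emph{mass} of $f$ in a disc will mean the total Riesz mass there of the
subharmonic function $\log\|f\|$. We use three facts.

(a) There is $c_0>0$ such that mass at most $c_0$ in a disc implies tameness on
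the concentric disc of half the radius. Indeed, suppose the masses of a sequence
tend to zero. By the Riesz decomposition, zero-free factors can be chosen so
that $\log\|gf\|\le o(1)$ and $\log\|gf\|\to0$ in $L^1$. Any limit of the
functions $gf$ has norm identically one, and so is constant.

(b) If $|\log\|f_1\|-\log\|f_2\||\le T$ on a disc, the mass of $f_1$ in the disc
of half the radius is at most $CT$ plus the mass of $f_2$ in the whole disc. To
see this, integrate against a cutoff function.

(c) Let $J$ be an interval of length at most $\rho/4$. Suppose $f$ has mass at
most $H$ within distance $\rho$ of some point of $J$, and let $\rho'\le\rho/2$.
By Fubini's theorem, the points of $J$ having mass more than $h$ within distance
$\rho'$ form a set of measure at most $2\rho'H/h$.

We treat $V_k$. The proof for $C_k$ is identical, and for $B_k$ one replaces
$|n|$ by $D_j$ in the definition of $\rho_j$ below. Take $\lambda$ large and put
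\[
\lambda_j=\lambda^{2^j},\quad D_0=D,\quad D_{j+1}=D_j/\lambda_j,\quad
k_j=k(D_j),\quad \rho_j=\frac{\lambda_j^{-1/4}}{D_j|n|}.
\]
Stop at the first index $j_0$ with $D_{j_0}\le1$. For each $j<j_0$, discard the
$\alpha$ for which $d_{k_j}>\lambda_j^{1/10}D_j$, or for which
$a_i>\lambda_j^{1/10}$ for some $i$ with $k_{j+1}<i\le k_j$. There are
$O(\log\lambda_j)$ such $i$. By \eqref{E:over} and the bound on conditional
densities, the set discarded has measure $O(\lambda_j^{-1/10}\log\lambda_j)$.

For a remaining $\alpha$, put $d=d_{k_j}$. Then $\rho_jd(d+|n|)$ is small. On
the disc of radius $2\rho_j$, and for $i<k_j$, the function $\tau_i$ moves by
$O(d_i^2\rho_j)$, which is a small multiple of $\alpha_i$. The function $w_i$
moves by $O((|n_i|+1)d_i^2\rho_j)=O(1)$. So \eqref{E:crude} applies, and on this
disc
\begin{equation}\label{E:step}
\big|\log\|V_{k_j}\|-\log\|V_{k_{j+1}}\|\big|
\le C\lambda_j^{1/10}\log\lambda_j .
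\end{equation}

We arrange, by downward induction, that $V_{k_j}$ has mass at most
$\lambda_j^{1/8}$ within distance $\rho_j$ of $\alpha$. By (b) and
\eqref{E:step}, it is enough that $V_{k_{j+1}}$ have mass at most $1$ within
distance $2\rho_j$. This is clear if $j+1=j_0$, since $V_0$ is constant.

Otherwise, the remaining cylinders of order $k_{j+1}$ have length at least
$\rho_{j+1}$. Inside them the jumps of $n_{k_{j+1}}$ are at least $\rho_{j+1}$
apart. They can therefore be cut into $O(1/\rho_{j+1})$ intervals of length at
most $\rho_{j+1}/4$, on each of which $V_{k_{j+1}}$ is one fixed function. By
(c) and the inductive hypothesis, the required bound fails only on a set of
measure
\[
O(\lambda_{j+1}^{1/8}\rho_j/\rho_{j+1})=O(\lambda_j^{-1/2}),
\]
which we also discard.

For $\lambda$ large, the total measure discarded is less than $\eta/2$. A last
application of (c), with $h=c_0$ and $\rho'=2\delta/(D|n|)$, removes less than
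$\eta/2$ more if $\delta$ is small. Now use (a).
\end{proof}

The next lemma shows that the middle factor in \eqref{E:iter} cannot carry one
tame direction identically into another. First we need a growth estimate. The
numerator of $K_l(z,q)$ is
\[
\sum_{0\le j\le (l+1)/2}
\frac{(q;q)_{l+1-j}}{(q;q)_j(q;q)_{l+1-2j}}\,q^{j^2}z^j,
\]
and $|(q;q)_j|^{1/j}\to1$ for almost every $q$ on the circle (see \cite{HL46} and
\cite[Section 2]{L03}). Up to a factor $e(u+l\tau)$, the entries of $A_l$ are
polynomials of this type. Hence, for almost every real $\theta$ and uniformly
for $|\Im u|\le1$,
\begin{equation}\label{E:growth}
\|A_l(u,\theta)\|\le e^{o(l)}\max\big(1,|\det A_l(u,\theta)|^{1/2}\big).
\end{equation}

\begin{lemma}\label{L:nc}
Fix rationals $r,s$ with $|s|<1$, and numbers $0<\delta<\frac12$ and $H>1$. For
$\theta\in(-1,1)$ outside a set whose measure tends to zero as the integer $L$
tends to infinity, the following holds. Let $\delta L\le|m|\le L$. Let $\ell$ be
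a row and $v$ a column, holomorphic on $|\tau-\theta|<\delta/L$, with norms
between $1/H$ and $H$. Then $\ell A_m(r+s\tau,\tau)v$ is not identically zero.
\end{lemma}

\begin{proof}
By \eqref{E:neg} we may assume $m>0$, after adjusting $\delta$ and $H$. Put
$\tau=\theta+\zeta/L$, where $|\zeta|<\delta$. Let $P$ be any product of
consecutive factors of $A_L(r+s\tau,\tau)$. Cut $P$ into blocks of fixed large
length, and use \eqref{E:growth} and continuity. For almost every $\theta$ this
gives, uniformly in $P$ and $\zeta$,
\begin{equation}\label{E:up}
\|P\|\le e^{o(L)}\max(1,|\det P|^{1/2}).
\end{equation}
Here $|\det P|\le1$ for $\Im\zeta\ge0$, and $|\det P|\ge1$ for $\Im\zeta\le0$.

The upper left entry of $A_L$ is a polynomial in a root of $e(\tau)$, with
constant term $1$. By Jensen's inequality, the logarithm of its modulus has
nonnegative mean on every horizontal line. With \eqref{E:up} and bounded
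convergence, this shows that
\begin{equation}\label{E:low}
L^{-1}\log\|A_L\|\to0\quad\text{at }\zeta=i\delta/2,
\end{equation}
in measure with respect to $\theta$. It is therefore enough to rule out a
sequence of identities $\ell A_mv\equiv0$, with $L\to\infty$ and $\theta$
varying, along which \eqref{E:up} and \eqref{E:low} hold.

Such an identity gives $A_mv=g\,(-\ell_2,\ell_1)^T$ with $g$ zero-free. The
functions $L^{-1}\log(|g|/|\det A_m|^{1/2})$ are harmonic and uniformly bounded.
On the lower half-disc, both $P/|\det P|^{1/2}$ and its inverse have norm
$e^{o(L)}$. So these harmonic functions tend to zero there, and hence locally
uniformly on the whole disc. Thus
\begin{equation}\label{E:neutral}
\|A_mv\|=e^{o(L)}|\det A_m|^{1/2}.
\end{equation}

On the upper half-disc, the subharmonic functions $L^{-1}\log\|A_m\|$ are at
most $o(1)$. By \eqref{E:up} and \eqref{E:low} they tend to zero at $i\delta/2$.
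Hence they tend to zero in $L^1$ on that half-disc.

Write $A_m=P'P''$, where $P'$ has $\lfloor m/2\rfloor$ factors, and consider the
subharmonic function
\[
h(\zeta)=L^{-1}\log\big(\|P''v\|/|\det P''|^{1/2}\big).
\]
It tends to zero on the closed lower half-disc. Decomposing the columns of $P''$
along $P''v$ and its orthogonal complement gives
\[
\|P''v\|\,\|A_m\|\le C\big(\|P''\|\,\|A_mv\|+\|P'\|\,|\det P''|\,\|v\|\big).
\]
For $\Im\zeta>0$, both $|\det P'|$ and $|\det P''|$ are at most
$e^{-cL\Im\zeta}$. By \eqref{E:neutral} it follows that there
\[
h(\zeta)\le-\tfrac c2\Im\zeta-L^{-1}\log\|A_m\|+o(1).
\]
The mean of $h$ over $|\zeta|<\delta/2$ is therefore below a negative constant,
while $h(0)\to0$. This contradicts subharmonicity.
\end{proof}

We combine the last two lemmas in a compactness statement.

\begin{lemma}\label{L:cpt}
Let $r,s$ be rational. Let $n$ run through a sequence with $|n|\to\infty$, and
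let $X_n\subset(0,1)$ have measure at least $\epsilon>0$. Let $f$ be a
measurable map from $(0,1)$ to a compact metric space.

After passing to a subsequence, there are a pair $p'$, an integer $m\ne0$, an
interval $J$, a concentric disc $U$ of radius $|J|>4/m^2$, and for each $n$ a
cylinder $I_n$, of order $k$ say, with $p_k=p'$ and $J\subset\tau_k(I_n)$. In
the coordinate $\tau_k$ they have the following properties.
\begin{enumerate}
\item[(a)] $f$ tends in measure on $J$ to a constant.
\item[(b)] The points of $J$ which come from $X_n\cap I_n$ and have $n_k=m$ form
a set whose measure is bounded below.
\item[(c)] After multiplication by zero-free scalars, $B_k\to M$ and
\[
B_k^{-1}A_n(r+s\alpha,\alpha)(1,1)^T\to W
\]
uniformly on $U$, where $\frac12\le\|M\|\le\frac32$.
\item[(d)] $\ell W\not\equiv0$ for every holomorphic row $\ell$ on $U$ with
$\frac12\le\|\ell\|\le2$.
\end{enumerate}
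\end{lemma}

\begin{proof}
Take $\delta<1$ from Lemma \ref{L:tame}, with $\eta=\epsilon/10$. Fix a large
$L$, and put $D=|n|/L$, $k=k(D)$ and $\theta=\tau_k(\alpha)$. Outside the
exceptional set, $\delta L/3\le|n_k|\le L$. By Koebe's theorem, $B_k$ and $V_k$
are tame on $|\tau_k-\theta|<\delta/4L$.

Only finitely many pairs $p_k$ occur. Remove the $\alpha$ for which $\theta$ is
exceptional for one of them in Lemma \ref{L:nc}, applied with $\delta/64$ and
$H=2$. For $L$ large this costs measure less than $\epsilon/10$.

The cylinders have length at most $D^{-2}$. By Lusin's theorem, after removing
cylinders of total length $o(1)$, the mean distance of $f$ from a constant is
$o(1)$ on each of the others. What remains of $X_n$ has relative measure at
least $\epsilon/2$ in some cylinder $I_n$.

Cut $(-1,0)$ and $(0,1)$ into equal intervals $J$, of length between
$\delta/32L$ and $\delta/16L$. There are finitely many choices of $(p',m,J)$, so
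one of them gives (b) along a subsequence. Compactness gives (a). Montel's
theorem gives (c), with $W=A_mv$, where $v$ is the limit of the normalized
$V_k$. Lemma \ref{L:nc}, applied at a remaining point of $J$, gives (d).
\end{proof}

\section{Convergence in Measure}\label{S:conv}

Fix $N>1$. Let $\mathcal P$ be the finite set of rational pairs $p=(r,s)$, with
$r$ taken modulo $1$ and $|s|<1$, which have order $N$ in
$(\mathbb Q/\mathbb Z)^2$. Put $F_p(\tau)=F(r+s\tau,\tau)$.

Push the measure $dx\,dy/(y\log T)$ on the strip $1/T<y<1$ forward by the map
$x+iy\mapsto(x,F_p(x+iy))$. Along some sequence $T\to\infty$ these measures
converge vaguely on $\mathbb R\times\Ch$, for every $p\in\mathcal P$. Write the
limit as $dx\otimes\nu^p_x$, where each $\nu_x^p$ is a probability measure.

Away from $x=0$, the map $\tau\mapsto-1/\tau$ sends $x$ to $-1/x+O(y)$, and
$\log y$ to $\log y-2\log|x|+O(y)$. So Lemma \ref{L:ico} passes to the limit.
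For $|r|<1$ and almost every $x$, with $\sigma=\operatorname{sgn}x$,
\begin{equation}\label{E:nu}
\nu^{(r,s)}_{x+1}=\nu^{(r+s,s)}_x,\qquad
\nu^{(r,s)}_x=\Phi(r+sx,x)\,\nu^{(\sigma s,-\sigma r)}_{-1/x}.
\end{equation}
In particular $\nu^p_x$ has period $N$ in $x$. For any cylinder it follows that
\begin{equation}\label{E:nuB}
\nu^p_\alpha=B_k\,\nu^{p_k}_{\tau_k}.
\end{equation}
With $a_1,\dots,a_k$ held fixed, this holds almost everywhere on the larger
interval $-\frac12<\alpha_k<1$. Also, since $N>1$, the numbers $r_k$ and
$r_{k+1}$ are never both zero.

\begin{lemma}\label{L:graph}
Let $p\in\mathcal P$, and let $h$ be an analytic map from an interval to $\Ch$.
Then $\nu^p_x(\{h(x)\})=0$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $b$ be the supremum, over all $p$ and $h$, of the essential supremum of the
weight $\nu^p_x(\{h(x)\})$. Suppose $b>0$. Call $h$ \emph{heavy} for $p$ if its
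weight equals $b$ almost everywhere. Distinct analytic maps agree only on a
discrete set. So, on a given bounded interval, only finitely many have mean
weight above $b/2$.

Choose $h$ whose weight exceeds $b-\epsilon$ on a set of positive measure. After
a translation, this set has an irrational density point $\alpha\in(0,1)$. The
intervals $-\frac12<\alpha_k<1$ shrink to $\alpha$, and $\tau_k$ has bounded
distortion on them. Take $k$ large with $r_k\ne0$. By \eqref{E:nuB}, the map
$B_k^{-1}h$ has mean weight above $b-2\epsilon$ on $|\tau_k|<\frac12$. By
finiteness, there is therefore a map $h$ which is heavy on $(-\frac12,\frac12)$
for some $(r,s)$ with $0<r<1$.

The value $h(0)$ differs from $t(r)$ or from $1-t(r)$. In the first case take
$\sigma=1$ and $u=r+sx$. In the second take $\sigma=-1$ and $u=r-1+sx$. Define
\[
h^*(-1/x)=\Phi(u,x)^{-1}h(x)\qquad(0<\sigma x<\tfrac12).
\]
By \eqref{E:nu}, $h^*$ is heavy on a half-line for a pair $(r',s')$ with
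$-1<s'<0$. By Lemma \ref{L:cusp}, $h^*(-1/x)\to\infty$ as $x\to0$. The
translates of $h^*$ by multiples of $N$ are heavy as well, so on a fixed
interval only finitely many of them are distinct. Since they tend to $\infty$,
\begin{equation}\label{E:hstar}
h^*\equiv\infty .
\end{equation}

Thus the constant $\infty$ is heavy on all of $\mathbb R$ for $(r',s')$. After a
translation by $1$, if necessary, we may assume $0<r'<1$. Since
$t(r')\ne\infty$, we may repeat the last paragraph with $h=\infty$ and
$\sigma=1$. Now \eqref{E:hstar} says that $\Phi(r'+s'x,x)$ fixes $\infty$ for
small $x>0$, and hence for all $x>0$. Take $x=-r'/s'$. By Lemma \ref{L:ico},
$\Phi(0,x)$ sends $\infty$ to $\phi\,e(x/5)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:dirac}
For $p\in\mathcal P$ and almost every $x$, the measure $\nu^p_x$ is a point
mass.
\end{lemma}

\begin{proof}
Suppose not. After a translation, $\nu^p_\alpha$ stays a fixed distance from all
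point masses on a set $X\subset(0,1)$ of positive measure. Apply Lemma
\ref{L:cpt} with $X_n=X$ and $f(\alpha)=\nu^p_\alpha$. By (a), (b) and
\eqref{E:nuB}, the measures $B_k\nu^{p'}_\theta$ tend, in measure on $J$, to a
fixed $\nu$ which is not a point mass.

If $\det M\equiv0$, the kernel of $M$ is analytic, and by Lemma \ref{L:graph} it
carries no weight. Then $B_k\nu^{p'}_\theta$ tends to the point mass at the image
of $M(\theta)$, which is impossible. So $\nu^{p'}_\theta=M(\theta)^{-1}\nu$ on
a subinterval of $J$. By Lemma \ref{L:graph}, $\nu$ has no atoms.

Apply \eqref{E:nuB} inside this subinterval, after a translation if necessary.
We obtain a pair $(r,s)$ with $0<r<1$, and an invertible analytic matrix $M_1$,
such that $\nu^{(r,s)}_x=M_1(x)\nu$ for almost every $x\in(-\frac12,\frac12)$.
Put $x_j=1/(Nj-x)$. By \eqref{E:nu}, for almost every $x$ and all large $j$,
\[
\nu^{(s,-r)}_x=\Phi(r+sx_j,x_j)^{-1}M_1(x_j)\,\nu .
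\]
Since $\nu$ has no atoms, Lemma \ref{L:cusp} shows that the right side tends to
the point mass at $\infty$. This contradicts Lemma \ref{L:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Changing $s$ by $1$ adds or removes one factor $A$, and changing $\tau$ by $1$
replaces $r$ by $r+s$. So we may assume that $p=(r,s)\in\mathcal P$ and work on
$(0,1)$. Let $K_p(x)$ be the point which carries $\nu^p_x$. Lemma \ref{L:graph}
gives (iv), and shows that $K_p$ is finite almost everywhere.

We claim that $A_n(r+s\alpha,\alpha)(1)\to K_p(\alpha)$ in measure as
$|n|\to\infty$. If not, then along some sequence the chordal distance between
them exceeds $\epsilon$ on sets $X_n$ of measure at least $\epsilon$. Apply
Lemma \ref{L:cpt} with $f=K_p$. Let the unit column $t_0$ represent the constant
in (a), and let $t_0^\perp$ be a unit row which annihilates it. By
\eqref{E:nuB}, $B_kK_{p'}(\theta)\to t_0$ in measure. Hence the row
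$t_0^\perp M(\theta)$ annihilates the direction $K_{p'}(\theta)$ for almost
every $\theta\in J$. By Lemma \ref{L:graph}, this row is identically zero. Thus
\begin{equation}\label{E:rank}
M=t_0\,\ell,\qquad \tfrac12\le\|\ell\|\le\tfrac32,
\end{equation}
for a holomorphic row $\ell$ on $U$. By (d), $\ell W$ has finitely many zeros on
$J$. At all other points of $J$, (c) and \eqref{E:rank} show that
$A_n(r+s\alpha,\alpha)(1)\to t_0$. This contradicts (a) and (b), and proves the
claim.

The case $n\to+\infty$ is (i). By \eqref{E:neg},
\[
A_{-n}(u,\tau)(1)=-e(u)/K_{n-3}(e(u),e(-\tau)),
\]
so the case $n\to-\infty$ gives (iii).

Suppose (ii) fails along a sequence $y\to0$. Put $n=\lfloor y^{-1/2}\rfloor$,
and let $X_n$ be the set where $\chi(F_p(\alpha+iy),K_p(\alpha))>\epsilon$. We
obtain \eqref{E:rank} as before. By Lemma \ref{L:ico},
\[
F_p(\alpha+iy)=B_k(\theta')F_{p'}(\theta'),\qquad
\theta'=\theta+\frac{iy}{\beta_k(\beta_k-i\sigma_kd_{k-1}y)},
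\]
where $\theta=\tau_k(\alpha)$. At the points in (b) we have
$|\theta'-\theta|\le m^{-2}$, so $\theta'$ lies well inside $U$. Pass to a
subsequence along which $d_{k-1}/n$ and $d_k/n$ converge. Then the maps
$\theta\mapsto\theta'$ tend to a M\"obius map which carries $J$ into the upper
half-plane.

The row $\ell$ does not annihilate $F_{p'}$ identically, for otherwise
$\nu^{p'}$ would lie on an analytic graph. So $F_p(\alpha+iy)\to t_0$ at the
points in (b), apart from finitely many $\theta$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
If $2r\in\mathbb Z$, then $K_{r,s}(-\tau)=\overline{K_{r,s}(\tau)}$. So (iii)
gives $|K_{1/2,0}|^2=1$. For the second fraction put $q=e(\tau/2)$. Its limit is
$K=K_{0,-1/2}=1+q/K_{0,1/2}$, and (iii) becomes $K=1-\overline K$.
\end{proof}

\section{The Torus and the Limit Distribution}

For real $\theta$, define a homeomorphism of $\mathbb R/\mathbb Z\times\Ch$ by
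\[
T_\theta(y,t)=\big(y+\theta,\;A(y+\theta)^{-1}t\big).
\]

\begin{lemma}\label{L:ue}
For almost every $\theta$, the map $T_\theta$ has exactly one invariant
probability measure. It is carried by the graph of a measurable function
$\kappa_\theta$, and
\begin{equation}\label{E:kap}
\kappa_\theta(y)=\Phi(y,\theta)\kappa_{\theta^*}(y^*)
\end{equation}
almost everywhere. No analytic map from an interval to $\Ch$ agrees with
$\kappa_\theta$ on a set of positive measure.
\end{lemma}

\begin{proof}
For irrational $\theta$, an invariant measure has the form $\mu=dy\otimes\mu_y$,
with $\mu_y=A(y+\theta)\mu_{y+\theta}$. By \eqref{E:two}, the formula
$\mu^*_{y^*}=\Phi(y,\theta)^{-1}\mu_y$ defines an invariant measure for
$T_{\theta^*}$. So \eqref{E:kap} will follow from uniqueness.

Let $X=\{(y,t):\chi(t,\infty)<\epsilon\}$. On $X\cap T_\theta^{-j}X$, the lower
left entry of $A_j(y,\theta)$ is $O_j(\epsilon)$. This entry is a polynomial in
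$e(y)$ of degree at most $j$ with constant term $1$. Hence
$\mu(X\cap T_\theta^{-j}X)\to0$ as $\epsilon\to0$, for each $j\ge1$. It follows
that $l\mu(X)\le1+o(1)$ for every fixed $l$. Thus
\begin{equation}\label{E:anti}
\mu(X)\to0\quad\text{as }\epsilon\to0,\text{ uniformly in $\theta$ and $\mu$.}
\end{equation}

Use the notation of Section \ref{S:iter}, with $\alpha=\theta$. For almost every
$\alpha$,
\[
a_1+\dots+a_k-\max_{i\le k}a_i=O(k\log k)
\]
by \cite{DV86}, while $a_k>k\log k\log\log k$ infinitely often by the
Borel-Bernstein theorem. So $a_{k+1}/(a_1+\dots+a_k)\to\infty$ along a sequence
of $k$.

Let $y_0=y\in[0,1)$, and choose $y_{i+1}\equiv y_i/\alpha_i\pmod1$ with
$\sigma_{i+1}y_{i+1}\in[0,1)$. Then $y=\beta_ky_k+\sum_{i=1}^kb_i\beta_i$, with
integers $|b_i|\le a_i+2$. The sum is bounded, and is congruent modulo $1$ to
$j\alpha$ with $|j|\le6d_k$. So it takes $O(d_k)$ values, and therefore $y_k$ has
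uniformly bounded density. We have
\[
\mu_y=\Phi(y_0,\tau_0)\cdots\Phi(y_k,\tau_k)\,\mu'_{y_{k+1}},
\]
where $\mu'$ is invariant for $T_{\tau_{k+1}}$. By \eqref{E:anti} and Lemma
\ref{L:cusp}(i), the last factor moves all but a small part of the measure to
within $e^{-ca_{k+1}}$ of $\Phi(y_k,\tau_k)(0)$. By \eqref{E:crude}, the other
factors expand distances by at most $e^{C(a_1+\dots+a_k)}$. So, along our
sequence, $\mu$ is concentrated arbitrarily closely on graphs which do not
depend on $\mu$. This proves that $\mu$ is unique and lies on a graph.

Suppose $\kappa_\theta$ agrees with an analytic map on a set of positive
measure. Then they agree on more than $99/100$ of some short interval. Transport
this map by powers of $T_\theta$ to a chain of translates of the interval which
goes round the circle, consecutive ones overlapping in about half their length.
The transported maps agree on the overlaps, by the identity theorem. They define
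an analytic map on the circle which equals $\kappa_\theta$ on more than half of
it. Its graph is therefore invariant.

Represent this map by a nonvanishing holomorphic column $h$ on an annulus. Then
$A(y+\theta)h(y+\theta)=g(y)h(y)$, with $g$ zero-free. The mean of $\log|g|$ on
$\Im y=-x$ is affine in $x$, with slope in $2\pi\mathbb Z$. But for small $x>0$,
\eqref{E:growth} shows that this mean is $\pi x$. This is a contradiction.
\end{proof}

From now on $s=0$, $r\in[0,1)$ is real, and $n>L$. Put
\[
D=n/L,\quad k=k(D),\quad\theta=\tau_k,\quad m=n_k,\quad w=u_k+m\theta .
\]
Let $g(\theta,y)$ be a continuous map to $\Ch$, of period $1$ in $y$, and put
\[
\Delta(g)=\int_{-1}^1\!\int_0^1\chi(g(\theta,y),\kappa_\theta(y))\,dy\,d\theta.
\]
As a limit of orbit averages, the invariant measure depends measurably on
$\theta$. So $\Delta(g)$ is defined, and it can be made arbitrarily small.

\begin{lemma}\label{L:sep}
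For each $\eta>0$ there is $\epsilon>0$ with the following property. If
$\Delta(g)$ is small enough and $L\ge L(g)$, then for $\alpha$ outside a set of
measure $\eta$,
\[
\chi(V_k,g(\theta,w))\ge\epsilon,\qquad\chi(1,g(\theta,w))\ge\epsilon,\qquad
\|C_k\,g(\theta,w)\|\ge\epsilon\|C_k\|.
\]
In the last inequality $g(\theta,w)$ is represented by a unit column. The
statement is uniform in $r$ and $n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:tame} with $\eta/2$. A tame matrix, once normalized, has a
row whose norm stays between $\frac15$ and $2$, and we consider the kernel of
that row. In all three cases we must then bound the distance from $g(\theta,w)$
to a column $h$ which is holomorphic on $|\tau_k-\theta|<\delta/4L$ and has norm
between $\frac15$ and $2$.

Put $\delta'=\delta^2/16$. Let $\omega(\theta,\epsilon)$ be the supremum of
\[
\big|\{y:|y-y_0|\le\delta'/2,\ \chi(h(y),\kappa_\theta(y))<3\epsilon\}\big|
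\]
over all real $y_0$, and all columns $h$ holomorphic on $|y-y_0|<\delta'$ with
these bounds. By Montel's theorem and Lemma \ref{L:ue},
$\omega(\theta,\epsilon)\to0$ as $\epsilon\to0$, for almost every $\theta$.

Fix a cylinder, and cut the range of $\theta$ into equal intervals $J$ of length
between $\delta'/8L$ and $\delta'/4L$. On each $J$ the integer $m$ takes at most
two values. For each value, one function $h$ serves for all nonexceptional
points, and $w$ is affine in $\theta$ with slope between $\delta L/4$ and $2L$.
Take $L$ so large that $g$ varies by less than $\epsilon$ as its first argument
runs over $J$. For any $\theta_0\in J$, the $\theta\in J$ with
$\chi(h,g(\theta,w))<\epsilon$ then have measure at most
\[
\frac{8}{\delta L}\Big(\omega(\theta_0,\epsilon)+\frac1\epsilon
\int_0^1\chi(g(\theta_0,y),\kappa_{\theta_0}(y))\,dy\Big).
\]
Average over $\theta_0$, and sum over the intervals and the cylinders. The
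resulting set of $\alpha$ has measure at most
$C(\delta)\big(\int\omega(\theta,\epsilon)\,d\theta+\Delta(g)/\epsilon\big)$.
Choose first $\epsilon$ and then $\Delta(g)$ small. Finally, divide $\epsilon$
by $10$ to allow for the norm of the row.
\end{proof}

We also need to know that the pair $(\theta,m)$ is spread out. A cylinder is
determined by $d_{k-1}$, $d_k$ and the sign of $\theta$. Given $\theta$, $m$ and
$d_{k-1}<D$, there are at most $n/m^2+1$ choices of $d_k$. Also
$|d\alpha/d\theta|\le D^{-2}$. So, for large $n$ and every measurable $Z$,
\begin{equation}\label{E:dens}
|\{\alpha:\theta\in Z,\ n_k=m,\ d_k\le D/\delta\}|\le C(\delta)|Z|/L .
\end{equation}
By unique ergodicity, for almost every $\theta$ and all $y$ and $t$,
\begin{equation}\label{E:birk}
\frac1L\sum_{m=1}^L\chi\big(A_{\pm m}(y,\theta)^{-1}t,\;
g(\theta,y\pm m\theta)\big)\to
\int_0^1\chi(\kappa_\theta(x),g(\theta,x))\,dx .
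\end{equation}

\begin{proof}[Proof of Theorem \ref{T:3}]
Take $r=0$, so that every $u_i$ is zero. Given $\eta$, choose $\delta$ from
\eqref{E:over} and $\epsilon$ from Lemma \ref{L:sep}. Let
$\epsilon'<\epsilon/2$. Choose $g$ with $\Delta(g)$ very small, then $L$ large,
and then $n$ large. By \eqref{E:dens} and \eqref{E:birk}, the points
$A_m(0,\theta)^{-1}0$ and $A_m(0,\theta)^{-1}\infty$ are within $\epsilon'$ of
$g(\theta,w)$, outside a set of measure $O(\eta)$. By Lemma \ref{L:sep} and the
invariance of the cross-ratio,
\begin{equation}\label{E:cross}
\chi\big(A_m(0,\theta)V_k,\;A_m(0,\theta)(1)\big)\le8\epsilon'/\epsilon^2
\end{equation}
outside a set of measure $O(\eta)$.

Write $\alpha=\gamma\theta$, where $\gamma\in SL_2(\mathbb Z)$ has lower row
$(\sigma_kd_{k-1},d_k)$. Define $\Pi(\gamma)\in\mathcal I$ by
$R\circ\gamma=\Pi(\gamma)\circ R$. By Lemma \ref{L:ico}, $B_k$ acts as
$E_\alpha\Pi(\gamma)E_\theta$. So \eqref{E:iter} becomes
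\begin{equation}\label{E:Rn}
R_n(\alpha)=\Pi(\gamma)E_\theta A_m(0,\theta)V_k .
\end{equation}
The maps $\Pi(\gamma)$ and $E_\theta$ are isometries. Hence \eqref{E:cross}
gives
\begin{equation}\label{E:approx}
\lim_{L\to\infty}\limsup_{n\to\infty}\int_0^1
\chi\big(R_n(\alpha),\Pi(\gamma)R_m(\theta)\big)\,d\alpha=0 .
\end{equation}

Now fix $L$, and put
\[
G_n(\alpha)=\begin{pmatrix}1/n&n\alpha\\0&n\end{pmatrix},\qquad
\gamma^{-1}G_n(\alpha)=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}.
\]
Then $\theta=x_2/x_4$ and $m=\lfloor x_4\rfloor$. By the usual characterization
of consecutive convergents, $\gamma$ is the only element of $SL_2(\mathbb Z)$
for which this matrix lies in
\[
\Omega=\{0<|x_3|<1/L\le x_1,\ \ 0<-\operatorname{sgn}(x_3)\,x_2/x_4<1\}.
\]
At the cost of a set of measure $2/H$, we may add the condition $x_1\le H/L$.
Then $\Omega$ is bounded, and $f(\Pi(\gamma)R_m(\theta))$ is the value at
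$G_n(\alpha)$ of a compactly supported Riemann integrable function on
$\Gamma(5)\backslash SL_2(\mathbb R)$, invariant under $-I$.

As $n\to\infty$, the horocycle arcs $\{G_n(\alpha):\alpha\in E\}$ become
equidistributed in this space modulo $\pm I$, for every interval $E$
\cite{EM93,S04}. Unfolding the integral, we see that the mean of
$f(\Pi(\gamma)R_m(\theta))$ over $E$ tends to a fixed multiple of
\[
\sum_{\Pi\in\mathcal I}\int_\Omega
f\big(\Pi\,R_{\lfloor x_4\rfloor}(x_2/x_4)\big)\,dx,
\]
where $dx$ is Haar measure. This does not depend on $E$, and it is invariant
under $\mathcal I$. Let $H$ and then $L$ tend to infinity. By \eqref{E:approx}
and Cauchy's criterion, the mean of $f(R_n)$ over $E$ converges. The limit
defines an $\mathcal I$-invariant probability measure $\Lambda$. Measurable sets
$E$ are handled by approximation.

Finally, suppose $\Lambda$ has an atom at $t$. Then there are sets $X_n$, of
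measure bounded below, on which $R_n\to t$ uniformly. Apply Lemma \ref{L:cpt},
and pass to a subsequence along which $\Pi(\gamma)$ is constant. Let the unit
column $(t_1,t_2)^T$ represent $\Pi(\gamma)^{-1}t$. By \eqref{E:Rn}, the row
$\ell=(t_1,-e(\tau_k/5)t_2)$ annihilates $W$ on a set of positive measure, and
hence identically. This contradicts (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2}]
Put $q^a=e(\tau)$ and $s=b/a$. The first assertion is Theorem \ref{T:1}. In the
exceptional case we may take $b=0$. Suppose a subsequence of $R_n$ converges on
a set of positive measure. Then for each $\epsilon$ its limit lies in a disc of
radius $\epsilon$ on some set $E$ of positive measure. By Theorem \ref{T:3},
$\Lambda$ is then a point mass, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
We show that the limit at $(z,q)=(e(x),e(\alpha))$ is $\kappa_\alpha(x)$. The
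substitution $x=r+n\alpha$ preserves measure on the torus. Use \eqref{E:iter}
for $n$ and for $2n$, with the same $k$, and mark the quantities belonging to
$2n$ by primes. Put $j=m'-m$, which is $m$ or $m+1$. By \eqref{E:iter} and
\eqref{E:kap},
\[
K_n(e(x),e(\alpha))=C_kA_j(w,\theta)V_k',\qquad
\kappa_\alpha(x)=C_k\,\kappa_\theta(w).
\]

For fixed $\alpha$, the function $u_k=\{rd_k\}+\{rd_{k-1}\}\alpha_k$ of $r$ has
at most $2d_k$ linear pieces, each of slope $1/\beta_k\ge d_k$. So $w$ has
density at most $4$ modulo $1$. We may therefore integrate \eqref{E:birk} over
$y$ as well as $\theta$, and combine it with \eqref{E:dens}.

Choose the parameters as in the proof of Theorem \ref{T:3}. Outside a set of
$(r,\alpha)$ of measure $O(\eta)$, three estimates hold. First,
$A_j(w,\theta)V_k'$ is within $8\epsilon'/\epsilon^2$ of $A_j(w,\theta)(1)$, by
the argument for \eqref{E:cross}, since $w+j\theta=w'$. Secondly,
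$A_j(w,\theta)(1)=A_{-j}(w',\theta)^{-1}(1)$ is within $\epsilon'$ of
$g(\theta,w)$, by \eqref{E:birk} with the lower sign. Thirdly, $g(\theta,w)$ is
within $\epsilon'$ of $\kappa_\theta(w)$.

By Lemma \ref{L:sep}, $C_k$ expands chordal distances by at most $C/\epsilon^2$
within distance $\epsilon/4$ of $g(\theta,w)$. So, for small $\epsilon'$,
\[
\chi\big(K_n(e(x),e(\alpha)),\kappa_\alpha(x)\big)\le C\epsilon'/\epsilon^4
\]
outside a set of measure $O(\eta)$. Since $\eta$ and $\epsilon'$ are arbitrary,
the theorem follows.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{T:1} implies that every subsequence of the convergents has a
further subsequence which converges almost everywhere, always to the same limit.
We have not decided whether the full sequence converges almost everywhere. The
compactness argument gives no rate.

Theorem \ref{T:2} suggests that $K(z,q)$ converges in measure on $|q|=1$ for
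every fixed $z\ne1$ on the unit circle. Our proof for roots of unity uses the
finiteness of $\mathcal P$, and does not reach the other values of $z$. It would
also be of interest to know whether $\Lambda$ is absolutely continuous.

\end{document}
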